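\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cn}{\mathrm{Mod}^{\geq 0}}
\newcommand{\CoMod}{\mathrm{CoMod}}
\newcommand{\coHH}{\mathrm{coHH}}
\newcommand{\cts}{\mathbin{\square}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
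\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{The exact range of the coHochschild shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, cotensor product, coHochschild homology, shadow, Morita--Takeuchi equivalence}
\subjclass[2020]{Primary: 16E40, 16T15, 18N10, 55P43. Secondary: 18N60, 55T20}

\begin{document}

\begin{abstract}
Klanderman and P\'eroux proved that coHochschild homology is a shadow for coalgebras over a finite product of fields, assuming simple connectivity in the derived case. We construct the shadow for all coalgebras in any symmetric monoidal $\infty$-category with totalizations, using completed bicomodules, and we determine when the completion can be omitted. For the class of all ordinary coalgebras, this happens exactly when the ground ring is von Neumann regular. For a connected coalgebra $C$ over a connective commutative ring spectrum $R$, it happens exactly when the augmentation ideal of $\pi_0(R\cts_C R)$ is nilpotent. We then prove that coHochschild homology is Morita--Takeuchi invariant for all connected coalgebras, and that this is false for connective coalgebras over every field.
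\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hochschild homology is unchanged when a tensor product of bimodules is permuted cyclically. Ponto's notion of a \emph{shadow} on a bicategory axiomatizes this symmetry \cite{Pon, PS}. Once a shadow is available, traces and Morita invariance follow formally \cite{PS, CP}.

The corresponding invariant of coalgebras is \emph{coHochschild homology}. It was defined by Doi \cite{Doi}, and extended to chain coalgebras in \cite{HPS} and to coalgebra spectra in \cite{HS, BP}. Klanderman--P\'eroux proved two shadow theorems for it over a finite product of fields: one for $\coHH_0$ of ordinary coalgebras \cite[1.2]{KP}, and one for $\coHH$ of simply connected differential graded coalgebras \cite[1.8]{KP}. The second gives Morita--Takeuchi invariance in the simply connected case \cite[1.9]{KP}. In this paper we find the precise hypotheses under which these shadow theorems hold, and a form of them that needs no hypothesis on the coalgebras.

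\subsection*{Review of earlier work}
The cotensor product $M\cts_C N$ is a limit, and tensor products need not preserve limits. As a result, the cotensor product can fail to be associative, as Gr\"unenfelder--Par\'e observed over $\mathbb Z$ \cite[IV.2.5]{GP}. In the derived setting the limit is the totalization of a cobar construction, and the difficulty persists over a field.

Simple connectivity removes the difficulty because it makes the layers of the totalization tower increasingly connected. This estimate underlies P\'eroux's work on comodules \cite{Per24, Per25} as well as \cite{KP}. The most general results we know in this direction are due to Zha \cite{Zha}. For coalgebras with $2$-connective coaugmentation coideal over a connective $\mathbb E_\infty$-ring, Zha constructs the cotensor product of bounded below bicomodules and proves Morita--Takeuchi invariance. If the coideal is only $1$-connective, every layer of the tower can contribute to every nonnegative degree, and the estimate is lost.

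\subsection*{Results}
We work over a \emph{base}, by which we mean a symmetric monoidal $\infty$-category $\T$ with totalizations, together with a replete full symmetric monoidal subcategory $\V$. Coalgebras and comodules are taken in $\V$, and totalizations are computed in $\T$. There are two main examples.
\begin{itemize}
\item The \emph{discrete base} over a commutative ring $k$ has $\V=\T$ the ordinary category of $k$-modules. Here $\cts$ is the usual cotensor product and $\coHH$ is $\coHH_0$.
\item The \emph{connective base} over a connective $\mathbb E_\infty$-ring $R$ has $\V=\cn_R$ and $\T=\Mod_R$. Here $\cts$ is the derived cotensor product, and $\coHH$ is topological coHochschild homology relative to $R$.
\end{itemize}
We call a coalgebra $C$ \emph{admissible} if every $M\cts_C N$ lies in $\V$ and the map
\[
(M\cts_C N)\otimes W\longrightarrow M\cts_C(N\otimes W)
\]
is an equivalence for all $W\in\V$. Our first result enlarges $\V$ to an $\infty$-category $\hV$ in which tensor products preserve totalizations. It is deduced from the shadow theorem for algebras of Hess--Rasekh \cite{HR}.

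\begin{thm}[Theorem \ref{thm: shadow}]\label{intro: shadow}
Over any base, all coalgebras in $\V$ and their bicomodules in $\hV$ form a shadowed bicategory. The shadow of a $(C,C)$-bicomodule $M$ in $\V$ is $\coHH(M,C)$. The admissible coalgebras and their bicomodules in $\V$ form a sub-bicategory, whose composition is the cotensor product.
\end{thm}

The main question is then how far one can go without completing. Say that a class of coalgebras containing the unit $\one$ \emph{carries the coHochschild shadow} if its members are the $0$-cells of a bicategory such that:
\begin{itemize}
\item the hom-categories are the homotopy categories of bicomodules in $\V$;
\item composition over the $0$-cell $\one$ is naturally isomorphic to the tensor product;
\item the functors $\coHH(-,C)$ admit the structure of a shadow.
\end{itemize}
Composition over the other $0$-cells is not prescribed. Nevertheless, over a discrete or connective base, a class carries the shadow only if all its members are admissible (Theorem \ref{thm: necessity}). Thus no other choice of composition can evade the next two theorems.

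\begin{thm}[Theorem \ref{thm: discrete}]\label{intro: discrete}
Let $k$ be a commutative ring. The class of all ordinary $k$-coalgebras carries the coHochschild shadow if and only if $k$ is von Neumann regular.
\end{thm}

A coaugmented $R$-coalgebra $C$ is \emph{connected} if the fiber of its counit is $1$-connective. In this case $\pi_0(R\cts_C R)$ is the endomorphism ring of the trivial comodule $R$. Let $I(C)$ be the kernel of its augmentation to $\pi_0R$.

\begin{thm}[Theorem \ref{thm: connected}]\label{intro: connected}
Let $R$ be a connective $\mathbb E_\infty$-ring. A class of connected $R$-coalgebras containing $R$ carries the coHochschild shadow if and only if $I(C)$ is a nilpotent ideal for every member $C$.
\end{thm}

There is no finiteness assumption. Simply connected coalgebras have $I(C)=0$. For the chains on a connected space $X$, the criterion becomes the following (Corollary \ref{cor: spaces}).
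\[
\begin{array}{l|l}
\pi_0R & R\otimes\Sigma^\infty_+X\text{ is admissible if and only if}\\ \hline
\text{a field of characteristic }0 & H_1(X;\mathbb Q)=0\\
\text{a field of characteristic }p & \text{the pro-$p$ completion of }\pi_1X\text{ is finite}\\
\mathbb Z & H_1(X;\mathbb Z)\text{ is torsion and divisible}
\end{array}
\]
Over a field, the derived shadow theorem therefore extends to all connected spaces with finite fundamental group, and it cannot be extended to the circle without completing.

Invertible $1$-cells preserve any shadow, so Theorem \ref{intro: shadow} extends \cite[1.9]{KP} to all coalgebras. It is a harder question whether an arbitrary equivalence of comodule categories preserves $\coHH$. We call $C$ and $D$ \emph{Morita--Takeuchi equivalent} if $\CoMod_C(\V)$ and $\CoMod_D(\V)$ are equivalent as $\infty$-categories tensored over $\V$.

\begin{thm}[Theorems \ref{thm: Morita general}, \ref{thm: Morita connected} and \ref{thm: counterexample}]\label{intro: Morita}
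Morita--Takeuchi equivalent coalgebras $C$ and $D$ satisfy $\coHH(C)\simeq\coHH(D)$ in each of the following cases:
\begin{enumerate}
\item both are admissible, over any base;
\item both are connected, over any connective base.
\end{enumerate}
Over every field there are Morita--Takeuchi equivalent connective coalgebras $C$ and $D$, with $D$ connected and admissible, such that $\coHH(C)\not\simeq\coHH(D)$.
\end{thm}

The connectivity required of the fiber of the counit thus drops from $2$ to $1$, and cannot drop to $0$. The statement of (2) does not mention completed bicomodules, but our proof uses them, since connected coalgebras need not be admissible.

Several of our methods have precedents. Pro-objects are used to handle limits of coalgebraic constructions in \cite{Bau, Heu}, and $\hV$ is a variant of that device. The role of nilpotence is modeled on Dwyer's work on the Eilenberg--Moore spectral sequence \cite{Dwy74, Dwy75}, where the powers of the augmentation ideal already appear. The approximations in Section \ref{sec: connected} are related to the Postnikov towers of \cite{Per24}.

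\subsection*{Vista}
For connective coalgebras that are not connected, Proposition \ref{prop: towers} gives a necessary and sufficient condition for admissibility. It involves all pairs of comodules, and we have not reduced it to a condition on one ring. Also, our derived comodules are homotopy coherent. They agree with those of \cite{KP} for simply connected dg-coalgebras \cite[A.4]{KP}, and we make no claim about strict models beyond that case.

\subsection*{Organization}
Section \ref{sec: completion} constructs the completed bicategory and its shadow. Section \ref{sec: necessity} proves that admissibility is necessary and settles the discrete case. Connected coalgebras are treated in Section \ref{sec: connected}, and Morita--Takeuchi invariance in Section \ref{sec: Morita}.

\subsection*{Notation}
\begin{enumerate}
\item The letter $R$ denotes a connective $\mathbb E_\infty$-ring. A module is \emph{$q$-connective} if $\pi_i=0$ for $i<q$, and \emph{coconnective} if $\pi_i=0$ for $i>0$. We identify $\pi_0R$-modules with discrete $R$-modules.
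\item The homotopy groups of a comodule are those of its underlying module.
\item We write $\Ho$ for homotopy categories, $\map$ for mapping spectra, and $[-,-]$ for homotopy classes of maps.
\end{enumerate}

\subsection*{General definitions}
Coalgebras and bicomodules in $\V$ are $\mathbb E_1$-algebras and bimodules in $\V^\op$. We write $\CoMod_C(\V)$ for right comodules, on which $\V$ acts from the left. The forgetful functor is conservative and creates colimits, and its right adjoint is the cofree functor $W\mapsto W\otimes C$.

The \emph{cobar construction} $\Omega^\bullet(M,C,N)=M\otimes C^{\otimes\bullet}\otimes N$ is the two-sided bar construction in $\V^\op$. The \emph{cyclic cobar construction} $M\otimes C^{\otimes\bullet}$ of a $(C,C)$-bicomodule is defined in the same way. Their totalizations in $\T$ are $M\cts_C N$ and $\coHH(M,C)$, and we put $\coHH(C)=\coHH(C,C)$. Rotating tensor factors gives
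\begin{equation}\label{eq: rotation}
\coHH(N\otimes M,C)\simeq M\cts_C N
\end{equation}
for a right comodule $M$ and a left comodule $N$.

The \emph{cobar resolution} $M\to\Omega^\bullet(M,C,C)$ is a limit cone of comodules, and it is split on underlying objects. Likewise $\Omega^\bullet(W\otimes C,C,N)$ is split, with limit $W\otimes N$; see \cite[\S 4.7.2]{HA}.

A \emph{shadow} on a bicategory assigns functorially to each endo-$1$-cell $M$ an object $\sh M$ of a fixed category. It comes with natural isomorphisms $\sh{M\odot N}\cong\sh{N\odot M}$ that satisfy the associativity and unit axioms of \cite{PS}.

We use two standard facts about the tower of partial totalizations in $\Mod_R$, where $\Tot_{-1}=0$.
\begin{enumerate}
\item[(T1)] Each $\Tot_n$ is a finite limit, so it commutes with exact functors. For $\Omega^\bullet(M,C,N)$, the fiber of $\Tot_n\to\Tot_{n-1}$ is $\Sigma^{-n}M\otimes\overline C^{\otimes n}\otimes N$, where $\overline C$ is the fiber of the counit.
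\item[(T2)] If $X^{-1}\to X^\bullet$ is split, the transition maps in the tower $\fib(X^{-1}\to\Tot_nX^\bullet)$ are null. Hence $\Tot_nX^\bullet\to\Tot_{n-1}X^\bullet$ factors through $X^{-1}$.
\end{enumerate}
The second follows by induction on $n$, because the augmented normalized complex of $[A,X^\bullet]_*$ is exact for every $A$.

\section{Bicategories of completed bicomodules}\label{sec: completion}

In this section we prove Theorem \ref{intro: shadow}. Fix a base $\V\subseteq\T$. We shall adjoin totalizations to $\V$ while keeping those that are already compatible with the tensor product.

\begin{defn}
A cosimplicial object $X^\bullet$ of $\V$ is \emph{convergent} if $\Tot X^\bullet$ lies in $\V$ and $W\otimes\Tot X^\bullet\to\Tot(W\otimes X^\bullet)$ is an equivalence for all $W\in\V$.
\end{defn}

Thus $C$ is admissible exactly when every $\Omega^\bullet(M,C,N)$ is convergent. Note that if $X^\bullet$ is convergent, then so is $W\otimes X^\bullet$.

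We pass to a universe in which $\T$ is small, and let $\mathcal S$ be its $\infty$-category of spaces.

\begin{lemma}\label{lem: completion}
There is a presentably symmetric monoidal $\infty$-category $\W$ in this universe, with a fully faithful symmetric monoidal functor $\V\to\W^\op$, that has the following properties. Let $\hV$ be the closure of $\V$ under totalizations in $\W^\op$.
\begin{enumerate}
\item The subcategory $\hV$ is closed under tensor products.
\item The inclusion $\V\subseteq\T$ extends to a functor $\Gamma\colon\hV\to\T$ that preserves totalizations.
\item A cosimplicial object of $\V$ is convergent if and only if its totalization in $\hV$ lies in $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathcal P=\Fun(\V,\mathcal S)$ the Day convolution product, so that the Yoneda embedding $y\colon\V^\op\to\mathcal P$ is symmetric monoidal \cite[4.8.1.12]{HA}. Let $\W$ be the localization of $\mathcal P$ at the maps
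\begin{equation}\label{eq: generators}
\colim_{\Delta^\op}y(X^\bullet)\longrightarrow y(\Tot X^\bullet),\qquad X^\bullet\text{ convergent}.
\end{equation}
This set is stable under tensoring with representables, and representables generate $\mathcal P$ under colimits. So the localization is symmetric monoidal \cite[2.2.1.9]{HA}. Each cone $\Tot X^\bullet\to X^\bullet$ in \eqref{eq: generators} is a limit cone in $\V$, so representables are local. This gives the embedding $\V\to\W^\op$. The tensor product of $\W^\op$ preserves limits in each variable, which proves (1).

Let $h\colon\T\to\Fun(\T^\op,\mathcal S)$ be the Yoneda embedding. Its restriction to $\V$ extends to a limit-preserving functor on $\mathcal P^\op$. The extension inverts the maps \eqref{eq: generators}, so it descends to a limit-preserving functor on $\W^\op$ \cite[5.1.5.6, 5.5.4.20]{HTT}. The essential image of $h$ is closed under totalizations, and therefore contains the image of $\hV$. This defines $\Gamma$ and proves (2).

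One direction of (3) holds by construction. Conversely, suppose that the totalization $X$ of $X^\bullet$ in $\hV$ lies in $\V$. For each $W\in\V$, the cone $W\otimes X\to W\otimes X^\bullet$ is a limit cone in $\hV$. Applying $\Gamma$ shows that it is one in $\T$.
\end{proof}

We need the following theorem. Hess and Rasekh state it for $\W$-enriched $\infty$-categories, and we use only those with one object.

\begin{thm}[Hess--Rasekh, see {\cite[\S 1.6]{HR}}]\label{thm: HR}
Let $\W$ be a presentably symmetric monoidal $\infty$-category. Consider the bicategory of algebras in $\W$, homotopy categories of bimodules, and relative tensor products. The functors sending an $(A,A)$-bimodule to the realization of its cyclic bar construction form a shadow on this bicategory, with values in $\Ho\W$.
\end{thm}

\begin{thm}\label{thm: shadow}
There is a bicategory $\hB$ whose $0$-cells are all coalgebras in $\V$ and whose hom-categories are the homotopy categories of bicomodules in $\hV$. It has a shadow with values in $\Ho\T$, and the following hold.
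\begin{enumerate}
\item The homotopy category of $(C,D)$-bicomodules in $\V$ is a full subcategory of $\hB(C,D)$.
\item For a $(C,C)$-bicomodule $M$ in $\V$, we have $\sh M\cong\coHH(M,C)$, naturally in $M$.
\item For an $(E,C)$-bicomodule $M$ and a $(C,D)$-bicomodule $N$ in $\V$, we have $\Gamma(M\odot N)\simeq M\cts_C N$. The composite $M\odot N$ lies in $\V$ if and only if $\Omega^\bullet(M,C,N)$ is convergent.
\end{enumerate}
In particular, the admissible coalgebras carry the coHochschild shadow, with the cotensor product as composition.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm: HR} to the $\infty$-category $\W$ of Lemma \ref{lem: completion}, and reverse the $2$-cells. All the structure maps of a shadowed bicategory are isomorphisms, so the result is a bicategory of coalgebras and bicomodules in $\W^\op$, with a shadow valued in $\Ho(\W^\op)$. Its composition and shadow are the totalizations in $\W^\op$ of the cobar and cyclic cobar constructions.

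Since $\hV$ is closed under tensor products and totalizations, we may restrict to coalgebras in $\V$ and bicomodules in $\hV$. This defines $\hB$, with a shadow valued in $\Ho\hV$. We compose this shadow with $\Gamma$.

Assertion (1) holds because $\V\to\hV$ is fully faithful and monoidal. Assertions (2) and (3) follow from parts (2) and (3) of Lemma \ref{lem: completion}. Finally, the unit $1$-cell of $C$ is $C$ itself, which lies in $\V$. By (3), bicomodules in $\V$ are closed under composition over admissible coalgebras.
\end{proof}

\begin{ex}
Let $k$ be a field, let $\T$ be its derived $\infty$-category, and let $\V$ consist of the coconnective objects. For a cosimplicial object of $\V$, the fiber of $\Tot\to\Tot_n$ is concentrated in degrees below $-n$. This bound is preserved by tensoring with objects of $\V$, so every cosimplicial object is convergent. Hence Doi's entire coHochschild complex is a shadow for all ordinary $k$-coalgebras and coconnective complexes of bicomodules. Derived invariance in this setting was studied by Farinati \cite{Far}.
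\end{ex}

\section{CoHochschild homology as a shadow without completion}\label{sec: necessity}

We now prove the converse to the last assertion of Theorem \ref{thm: shadow}. The point is that the cyclic symmetry of a shadow determines composition with one-sided comodules. Given a right $C$-comodule $M$ and a left $C$-comodule $N$ in $\V$, define
\[
\Phi_{M,N}\colon\V\longrightarrow\T,\qquad W\longmapsto M\cts_C(N\otimes W).
\]

\begin{lemma}\label{lem: sums}
Over a connective base, $C$ is admissible if and only if every $\Phi_{M,N}$ takes connective values and preserves direct sums.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Conversely, $\Phi=\Phi_{M,N}$ is the restriction of an exact functor on $\Mod_R$. If it preserves direct sums, it therefore preserves all colimits. The natural map $\Phi(R)\otimes W\to\Phi(W)$ is an equivalence for $W=R$, and $R$ generates $\cn_R$ under colimits.
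\end{proof}

\begin{thm}\label{thm: necessity}
Over a discrete or connective base, a class of coalgebras containing $\one$ carries the coHochschild shadow if and only if all its members are admissible.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm: shadow}. Suppose that the class carries the shadow, with composition $\odot$, and let $C$ be a member. Regard $M$, $N$ and $W$ as $1$-cells $\one\to C$, $C\to\one$ and $\one\to\one$. The shadow at $\one$ is the inclusion of $\Ho\V$ in $\Ho\T$. Using \eqref{eq: rotation}, cyclic symmetry and associativity in turn, we obtain
\[
\Phi_{M,N}(W)\cong\sh{(N\odot W)\odot M}\cong M\odot(N\odot W)\cong(M\odot N)\otimes W,
\]
naturally in $W\in\Ho\V$. So $\Phi_{M,N}$ takes values in $\V$ and preserves direct sums. In the connective case we conclude by Lemma \ref{lem: sums}. In the discrete case $\Ho\V=\V$, so $\Phi_{M,N}$ preserves all colimits, and the last step in the proof of that lemma applies.
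\end{proof}

\subsection{Ordinary coalgebras}
A commutative ring $k$ is \emph{von Neumann regular} if $a\in a^2k$ for all $a\in k$. Equivalently, every $k$-module is flat. Infinite products of fields and infinite Boolean rings are examples that are not covered by \cite{KP}.

\begin{thm}\label{thm: discrete}
Over the discrete base of $k$, the following are equivalent.
\begin{enumerate}
\item The ring $k$ is von Neumann regular.
\item The class of all $k$-coalgebras carries the coHochschild shadow.
\item The coalgebra $C=kg\oplus kx$, with $\Delta g=g\otimes g$ and $\Delta x=g\otimes x+x\otimes g$, is admissible.
\end{enumerate}
\end{thm}

\begin{proof}
Totalizations of ordinary modules are equalizers. Under (1), tensor products preserve equalizers, so every coalgebra is admissible. Theorem \ref{thm: necessity} now gives (1)$\Rightarrow$(2)$\Rightarrow$(3).

Assume (3), and let $a\in k$. Let $M=km_0\oplus km_1$ have the coaction
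\[
m_0\longmapsto m_0\otimes g,\qquad m_1\longmapsto m_1\otimes g+a\,m_0\otimes x,
\]
and let $N=k$ have the coaction given by $g$. Then
\[
\Phi_{M,N}(W)=W\oplus\{w\in W\mid aw=0\}.
\]
For $W=k/ak$, surjectivity of $\Phi_{M,N}(k)\otimes W\to\Phi_{M,N}(W)$ says that the annihilator of $a$ maps onto $k/ak$. So $1=b+ac$ with $ab=0$, and hence $a=a^2c$.
\end{proof}

\subsection{Connective coalgebras}
A tower of abelian groups $\{A_n\}$ is \emph{pro-zero} if for each $n$ some transition map $A_m\to A_n$ vanishes. It is \emph{pro-constant} if it is isomorphic, as a pro-object, to a constant tower. The next result identifies admissibility with a strong form of convergence for Eilenberg--Moore spectral sequences. Testing a tower against a countable direct sum is an idea from Emmanouil's Mittag-Leffler criterion \cite{Emm}.

\begin{prop}\label{prop: towers}
A connective $R$-coalgebra $C$ is admissible if and only if, for all connective comodules $M$ and $N$, the towers $\{\pi_i\Tot_n\Omega^\bullet(M,C,N)\}_n$ are pro-constant for $i\geq0$ and pro-zero for $i<0$. In that case, for each $i$, the map
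\[
\pi_i(M\cts_CN)\longrightarrow\pi_i\Tot_n\Omega^\bullet(M,C,N)
\]
is injective for large $n$.
\end{prop}

\begin{proof}
Suppose that $C$ is admissible. Let $K_n$ be the fiber of $M\cts_CN\to\Tot_n\Omega^\bullet(M,C,N)$, and let $W=\bigoplus_{m\geq0}R$. Admissibility and (T1) give $\lim_n(K_n\otimes W)=0$. Put $A_n=\pi_iK_n$, and write $t$ for the transition maps. The vanishing of the limit implies that
\[
\delta\colon\prod_n\bigoplus_mA_n\longrightarrow\prod_n\bigoplus_mA_n,\qquad\delta(b)_n=b_n-t(b_{n+1}),
\]
is bijective. In particular, the corresponding map on $\prod_nA_n$ is injective.

If $\{A_n\}$ is not pro-zero, there is an $r$ such that for every $m\geq r$ some $x_m\in A_m$ has nonzero image in $A_r$. Let $c_n$ be $x_n$ placed in the $n$th summand if $n\geq r$, and let $c_n=0$ otherwise. Write $c=\delta(b)$. By injectivity, for $m\geq r$ the $m$th coordinate of $b_n$ is the image of $x_m$ when $n\leq m$, and is zero when $n>m$. Then $b_r$ has infinitely many nonzero coordinates, which is impossible.

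So every tower $\{\pi_iK_n\}$ is pro-zero. Hence the map from the constant tower $\pi_i(M\cts_CN)$ to $\{\pi_i\Tot_n\}$ is a pro-isomorphism. This gives the stated conditions and the injectivity.

Conversely, assume the conditions on the towers. All $\lim^1$ terms then vanish, so each $\Phi_{M,N}$ takes connective values. Let $W=\bigoplus_\alpha W_\alpha$, and let $\{A^\alpha_n\}$ be the tower in degree $i$ for the pair $(M,N\otimes W_\alpha)$. The tower for $(M,N\otimes W)$ is $\{\bigoplus_\alpha A_n^\alpha\}$. It is pro-constant, so its limit injects into its $r$th term for some $r$. It follows that $\lim_nA_n^\alpha\to A_r^\alpha$ is injective for every $\alpha$. An element of $\lim_n\bigoplus_\alpha A_n^\alpha$ has finite support at level $r$, and therefore lies in $\bigoplus_\alpha\lim_nA_n^\alpha$. Thus $\Phi_{M,N}$ preserves direct sums, and Lemma \ref{lem: sums} applies.
\end{proof}

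\section{Connected coalgebras}\label{sec: connected}

Here we reduce the conditions of Proposition \ref{prop: towers} to one pair of comodules and one degree. Throughout, $C$ is a connected $R$-coalgebra, so that $C\simeq R\oplus\overline C$ with $\overline C$ being $1$-connective. The coaugmentation makes $R$ a comodule. We work in the stable $\infty$-category $\CoMod_C(\Mod_R)$, and call a comodule \emph{nilpotent} if it lies in the thick subcategory generated by the cofree comodules.

\subsection{The cobar filtration}
Suppose that $M$ is $q$-connective and $N$ is connective. By (T1), all layers in the tower for $M\cts_CN$ are $q$-connective. The transition maps are therefore surjective on $\pi_q$, and the Milnor sequence gives:
\begin{equation}\label{eq: connectivity}
M\cts_CN\text{ is $q$-connective, and }\pi_q(M\cts_CN)\to\pi_q\Tot_n\Omega^\bullet(M,C,N)\text{ is onto for all }n.
\end{equation}

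Applying $\map_C(R,-)$ to the cobar resolution of $M$ yields $\Omega^\bullet(M,C,R)$. We write
\[
Z(M)=\map_C(R,M)\simeq M\cts_CR,\qquad Z_n(M)=\Tot_n\Omega^\bullet(M,C,R).
\]
Then $Z_0(M)=M$ and $Z(W\otimes C)=W$. Two consequences of \eqref{eq: connectivity} will be used repeatedly.
\begin{itemize}
\item If $M$ is connective, every element of $\pi_0M$ is the image of $1$ under a comodule map $R\to M$. So there is a map $\bigoplus R\to M$ that is onto on $\pi_0$.
\item If $M$ is bounded below and $Z(M)=0$, then $M=0$.
\end{itemize}

For connective $M$, define a filtration of $[R,M]=\pi_0Z(M)$ by
\[
\Fil^nM=\ker\big([R,M]\to\pi_0Z_{n-1}(M)\big),\qquad\gr^nM=\Fil^nM/\Fil^{n+1}M.
\]
By \eqref{eq: connectivity}, $\gr^nM$ is the kernel of $\pi_0Z_n(M)\to\pi_0Z_{n-1}(M)$. By (T1), it is naturally a quotient of $\pi_0M\otimes(\pi_1\overline C)^{\otimes n}$, with tensor products over $\pi_0R$. Consequently:
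\begin{equation}\label{eq: raises}
\text{a map }M\to M'\text{ that is zero on }\pi_0\text{ sends }\Fil^nM\text{ into }\Fil^{n+1}M'.
\end{equation}
Let $\Lambda=[R,R]$ be the endomorphism ring of the comodule $R$. Its augmentation ideal is $I=I(C)=\Fil^1R$.

The following construction realizes this filtration by comodules.

\begin{defn}
Let $M$ be a connective comodule. The truncation $M\to\pi_0M$ of its underlying module is adjoint to a comodule map $M\to\pi_0M\otimes C$. We denote the fiber of this map by $SM$.
\end{defn}

The map $M\to\pi_0M\otimes C$ is bijective on $\pi_0$. So $SM$ is connective, the map $SM\to M$ is zero on $\pi_0$, and
\[
\pi_0SM=\operatorname{coker}\big(\pi_1M\to\pi_0M\otimes_{\pi_0R}\pi_1\overline C\big).
\]
This formula shows that $S$ preserves maps that are onto on $\pi_0$. The functor $S$ also preserves direct sums. The cofiber of $S^nM\to M$ is a finite extension of cofree comodules, and hence is nilpotent.

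\begin{lemma}\label{lem: filtration}
Let $M$ be a connective comodule and let $n\geq0$.
\begin{enumerate}
\item The map $[R,S^nM]\to[R,M]$ is injective with image $\Fil^nM$. It induces a natural isomorphism $\pi_0S^nM\cong\gr^nM$.
\item The group $\gr^nM$ is generated by the composites $x\circ a$ with $x\in[R,M]$ and $a\in\Fil^nR$.
\item We have $\Fil^nR=I^n+\Fil^{n+1}R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=\pi_0M$. The fiber sequence
\begin{equation}\label{eq: ZS}
Z(SM)\longrightarrow Z(M)\longrightarrow W
\end{equation}
identifies $[R,SM]$ with $\Fil^1M$. We claim that it identifies $\Fil^jSM$ with $\Fil^{j+1}M$ for every $j$. One inclusion is \eqref{eq: raises}. For the other, suppose that $x\in[R,SM]$ maps into $\Fil^{j+1}M$. Its image in $\pi_0Z_j(SM)$ dies in $\pi_0Z_j(M)$, so it is the boundary of some $z\in\pi_1Z_j(W\otimes C)$. By (T2), the map $Z_j(W\otimes C)\to Z_{j-1}(W\otimes C)$ factors through the discrete module $W$, so it kills $z$. Hence $x$ dies in $\pi_0Z_{j-1}(SM)$, which proves the claim. Iterating the claim and using $\gr^0=\pi_0$ gives (1).

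For (2), choose $\bigoplus R\to M$ onto on $\pi_0$. Then $\bigoplus\pi_0S^nR\to\pi_0S^nM$ is onto, and we apply (1).

For (3), \eqref{eq: raises} gives $I\cdot\Fil^jR\subseteq\Fil^{j+1}R$, and so $I^n\subseteq\Fil^nR$. Applying (2) to $SR$, for which $[R,SR]=I$, gives
\[
\Fil^{n+1}R=I\cdot\Fil^nR+\Fil^{n+2}R.
\]
The result follows by induction on $n$.
\end{proof}

\begin{thm}\label{thm: connected}
For a connected $R$-coalgebra $C$, the following are equivalent.
\begin{enumerate}
\item The coalgebra $C$ is admissible.
\item The ideal $I(C)$ is nilpotent.
\item The map $\pi_0\Tot_r\Omega^\bullet(R,C,R)\to\pi_0\Tot_{r-1}\Omega^\bullet(R,C,R)$ is bijective for some $r\geq1$.
\end{enumerate}
A class of connected coalgebras containing $R$ carries the coHochschild shadow if and only if each member satisfies these conditions.
\end{thm}

\begin{proof}
Condition (3) says that $\gr^rR=0$. If (1) holds, Proposition \ref{prop: towers} gives $\Fil^rR=0$ for some $r$, and then $I^r=0$ by Lemma \ref{lem: filtration}(3). If $I^r=0$, the same lemma gives $\gr^rR=0$. So (1)$\Rightarrow$(2)$\Rightarrow$(3).

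Assume that $\gr^rR=0$. By parts (2) and (1) of Lemma \ref{lem: filtration}, the comodule $S^rM$ is $1$-connective for every connective $M$. Fix such an $M$, and define
\[
M_0=M,\qquad M_{q+1}=\Sigma^qS^r(\Sigma^{-q}M_q).
\]
Then $M_q$ is $q$-connective, and the map $M_q\to M$ has nilpotent cofiber.

Fix a connective left comodule $N$ and a connective module $W$. For any right comodule $X$, let $E(X)$ be the cofiber of
\[
(X\cts_CN)\otimes W\longrightarrow X\cts_C(N\otimes W).
\]
The functor $E$ is exact. It vanishes on cofree comodules, whose cobar constructions split, and hence on nilpotent comodules. Therefore $E(M)\simeq E(M_q)$, which is $q$-connective by \eqref{eq: connectivity}. As $q$ is arbitrary, $E(M)=0$. Since $M\cts_CN$ is connective by \eqref{eq: connectivity}, the coalgebra $C$ is admissible.

The last assertion follows from Theorem \ref{thm: necessity}.
\end{proof}

\subsection{Chain coalgebras and spaces}
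We now make the criterion explicit in the two main families of examples.

\begin{cor}
Let $k$ be a finite product of fields, and let $C$ be a nonnegatively graded dg-coalgebra over $k$ with $C_0=k$. Let $J$ be the augmentation ideal of $H_0(\Omega C)$, where $\Omega C$ is the usual, uncompleted, cobar algebra. Then $C$ is admissible if and only if $J^r=J^{r+1}$ for some $r\geq1$.
\end{cor}

\begin{proof}
The complex $Z_n(k)$ is the quotient of $\Omega C$ by the words of length greater than $n$. Its zeroth homology is $H_0(\Omega C)/J^{n+1}$. Apply Theorem \ref{thm: connected}(3).
\end{proof}

\begin{cor}\label{cor: spaces}
Let $X$ be a pointed connected space with fundamental group $\pi$. Put $k=\pi_0R$, and let $J$ be the augmentation ideal of $k[\pi]$. Then $C=R\otimes\Sigma^\infty_+X$ is admissible if and only if $J^r=J^{r+1}$ for some $r\geq1$. This condition is equivalent to the following:
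\begin{enumerate}
\item $H_1(X;\mathbb Q)=0$, when $k$ is a field of characteristic zero;
\item the pro-$p$ completion of $\pi$ is finite, when $k$ is a field of characteristic $p>0$;
\item $H_1(X;\mathbb Z)$ is torsion and divisible, when $k=\mathbb Z$.
\end{enumerate}
\end{cor}

\begin{proof}
A space over $X$ is a comodule over the diagonal coalgebra $X$. So $R\otimes\Sigma^\infty_+$ defines a colimit-preserving functor from spaces over $X$ to $C$-comodules. Its $R$-linear extension is an exact functor
\[
\Psi\colon\Fun(X,\Mod_R)\longrightarrow\CoMod_C(\Mod_R)
\]
that lifts the colimit functor. It sends the constant local system $W$ to the cofree comodule $W\otimes C$.

Let $L$ be a connective local system. Then $W=\pi_0\Psi(L)$ is $\pi_0L/J\pi_0L$, and $\Psi$ sends the projection $L\to W$ to the map defining $S\Psi(L)$. So $S\Psi(L)=\Psi(L')$, where $L'=\fib(L\to W)$ is connective and $\pi_0L'=J\pi_0L$. The comodule $R$ is the image under $\Psi$ of the local system with fiber $R\otimes\Sigma^\infty_+\Omega X$, whose $\pi_0$ is $k[\pi]$. Hence
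\[
\gr^nR\cong\pi_0S^nR\cong J^n/J^{n+1},
\]
and the first assertion follows from Theorem \ref{thm: connected}.

(1) If $H_1(X;\mathbb Q)=0$, then $J/J^2=H_1(X;k)=0$. Otherwise, choose a nonzero homomorphism $\varphi\colon\pi\to\mathbb Q$. The ring map $k[\pi]\to k[[t]]$ given by $g\mapsto\exp(\varphi(g)t)$ sends each $J^n$ into $(t^n)$, but not into $(t^{n+1})$.

(2) By faithful flatness we may take $k=\mathbb F_p$. Let $Q$ range over the finite $p$-group quotients of $\pi$. The pro-$p$ completion is finite exactly when their orders are bounded. The augmentation ideal $J_Q$ of $k[Q]$ is nilpotent, so $J^r=J^{r+1}$ forces $J_Q^r=0$. If $Q$ is elementary abelian, it then has rank less than $r$. Each of the two conditions thus implies that $J/J^2=H_1(\pi;k)$ is finite, and we may assume this.

Every ring $k[\pi]/J^n$ is now finite, and the image of $\pi$ in it is a $p$-group. So each $k[\pi]/J^n$ is a quotient of some $k[Q]$. Conversely, each $k[Q]$ is a quotient of some $k[\pi]/J^n$. The dimensions in one family are therefore bounded if and only if they are bounded in the other.

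(3) Put $H=H_1(X;\mathbb Z)$. If $H$ is torsion and divisible, then $H\otimes H=0$, and this group surjects onto $J^2/J^3$. If $H$ is not torsion, apply (1) to $\mathbb Q[\pi]$. If $H$ is not divisible, then $\pi$ surjects onto $\mathbb Z/p$ for some prime $p$. The resulting surjection $\mathbb Z[\pi]\to\mathbb Z[\zeta_p]$ maps $J$ onto $(1-\zeta_p)$, whose powers are distinct.
\end{proof}

\section{Morita--Takeuchi invariance}\label{sec: Morita}

To apply the shadow to an equivalence of comodule categories, we must represent the equivalence by a bicomodule. We first isolate the condition that allows this, over any base.

\begin{defn}
A $\V$-linear equivalence $F\colon\CoMod_C(\V)\to\CoMod_D(\V)$ is \emph{continuous} if, for every $M$, the cone $F(M)\to F(\Omega^\bullet(M,C,C))$ becomes a limit cone in $\T$ after forgetting the coactions.
\end{defn}

\begin{thm}\label{thm: Morita general}
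Let $F\colon\CoMod_C(\V)\to\CoMod_D(\V)$ be a $\V$-linear equivalence.
\begin{enumerate}
\item If $F$ and $F^{-1}$ are continuous, then $\coHH(C)\simeq\coHH(D)$.
\item If $C$ is admissible, then $F$ is continuous.
\end{enumerate}
\end{thm}

\begin{proof}
An $(E,C)$-bicomodule is a left $E$-comodule object of $\CoMod_C(\V)$ \cite[4.3.2.7]{HA}. Being $\V$-linear, $F$ therefore induces an equivalence from $(E,C)$-bicomodules to $(E,D)$-bicomodules for every coalgebra $E$. In particular, $P=F(C)$ is a $(C,D)$-bicomodule and $Q=F^{-1}(D)$ is a $(D,C)$-bicomodule. By linearity again, $F$ takes the cobar resolution of an $(E,C)$-bicomodule $M$ to a cone of $(E,D)$-bicomodules
\begin{equation}\label{eq: Watts}
F(M)\longrightarrow\Omega^\bullet(M,C,P).
\end{equation}

(1) Continuity, applied to $W\otimes M$ for all $W\in\V$, says that $\Omega^\bullet(M,C,P)$ is convergent with totalization $F(M)$. So \eqref{eq: Watts} induces an isomorphism $F(M)\cong M\odot P$ in $\hB(E,D)$. Taking $M=Q$ gives $Q\odot P\cong D$. By symmetry $P\odot Q\cong C$. Theorem \ref{thm: shadow} now gives
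\[
\coHH(C)\cong\sh{P\odot Q}\cong\sh{Q\odot P}\cong\coHH(D).
\]

(2) Take $E=\one$. Since $F$ is an equivalence, \eqref{eq: Watts} is a limit cone in $\CoMod_D(\V)$. The limit of the same diagram in $\CoMod_D(\hV)$ is $M\odot P$. By admissibility, this object lies in the full subcategory $\CoMod_D(\V)$, and its underlying object is $M\cts_CP$. So the two limits agree, and $F$ is continuous.
\end{proof}

By shifting, a coalgebra that is admissible over a connective base remains admissible when $\V$ is enlarged to the bounded below modules. So for the coalgebras of Theorem \ref{thm: connected}, invariance also holds for linear equivalences of bounded below comodules. The simply connected case is due to Zha \cite[\S 4]{Zha}.

\subsection{Automatic continuity}
For connected coalgebras, admissibility can be dropped. The first step of the proof adapts an idea from the theory of contramodules \cite{Pos}: a sequence of endomorphisms that tends to zero defines a map into a direct sum.

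\begin{thm}\label{thm: Morita connected}
Let $C$ and $D$ be connected $R$-coalgebras. Every $\cn_R$-linear equivalence
\[
F\colon\CoMod_C(\cn_R)\longrightarrow\CoMod_D(\cn_R)
\]
is continuous. In particular, if one exists, then $\coHH(C)\simeq\coHH(D)$.
\end{thm}

\begin{proof}
Inverting suspension extends $F$ to an exact equivalence of bounded below comodules. Let $G(M)$ be the underlying module of $F(M)$. The functor $G$ is exact, and it preserves connectivity and direct sums of connective comodules.

Write $R_C$ and $R_D$ for the two trivial comodules. The symbols $Z$, $S$, $\Fil$ and $\Lambda$ refer to $C$. The group $Y=\pi_0G(R_C)$ is a left $\Lambda$-module.

\smallskip
\noindent\emph{Step 1: each $y\in Y$ is killed by some $\Fil^nR_C$.}
Otherwise, choose $a_n\in\Fil^{n+1}R_C$ with $a_ny\neq0$ for every $n\geq0$. Put
\[
K_{n,m}=\fib\big(Z_m(R_C)\to Z_{\min(n,m)}(R_C)\big).
\]
For each $n$, this is a tower in $m$ that maps to $\{Z_m(R_C)\}$. It vanishes when $n\geq m$, so $\bigoplus_nK_{n,m}=\prod_nK_{n,m}$. Passing to the limit over $m$ gives a map
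\[
\prod_n\fib\big(Z(R_C)\to Z_n(R_C)\big)\longrightarrow\lim_m\bigoplus_nZ_m(R_C)=Z\Big(\bigoplus_nR_C\Big).
\]
Its composite with the $n$th projection is the evident map from the $n$th factor to $Z(R_C)$. Each $a_n$ lifts to $\pi_0$ of that factor. We thus obtain a comodule map $f\colon R_C\to\bigoplus_nR_C$ with components $a_n$. The element $G(f)(y)$ of $\bigoplus_nY$ has coordinates $a_ny$, all of which are nonzero. This is a contradiction.

\smallskip
\noindent\emph{Step 2: some $\Fil^rR_C$ kills all of $Y$.}
A map of connective comodules is onto on $\pi_0$ exactly when its cofiber is the suspension of a connective comodule. So $F$ preserves such maps. Put $P=F(R_C)$. Applying $F$ to a map $\bigoplus R_C\to F^{-1}(R_D)$ that is onto on $\pi_0$, we find maps $\varphi_1,\dots,\varphi_s\colon P\to R_D$ and elements $y_1,\dots,y_s\in Y$ with
\[
\sum_j\varphi_j(y_j)=1\in\pi_0R.
\]
Since $D$ is connected, any $y\in Y$ is the image of $1$ under a comodule map $u\colon R_D\to P$. Then $y=\sum_j(u\varphi_j)(y_j)$, and $u\varphi_j\in[P,P]\cong\Lambda$. So the $y_j$ generate $Y$ over $\Lambda$.

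By Step 1, some $\Fil^rR_C$ kills every $y_j$. By Lemma \ref{lem: filtration}(1), it consists of the maps that factor through $S^rR_C\to R_C$, so it is a right ideal of $\Lambda$. It therefore kills $Y$.

\smallskip
\noindent\emph{Step 3: if $W$ is discrete, then $X=F^{-1}(W\otimes D)$ is nilpotent.}
By adjunction, $Z(X)\simeq\map_R(G(R_C),W)$. This spectrum is coconnective, and
\[
[R_C,X]\cong\operatorname{Hom}_{\pi_0R}(Y,W).
\]
By Step 2, we have $x\circ a=0$ for all $x\in[R_C,X]$ and $a\in\Fil^rR_C$. Lemma \ref{lem: filtration} gives $\pi_0S^rX\cong\gr^rX=0$. So $Z(S^rX)$ is $1$-connective by \eqref{eq: connectivity}. It is also coconnective, by induction using \eqref{eq: ZS}. Hence $Z(S^rX)=0$, and so $S^rX=0$. Thus $X$ is the cofiber of $S^rX\to X$, which is nilpotent.

\smallskip
\noindent\emph{Step 4: continuity.}
Given a connective comodule $M$, let $T_n$ be the fiber of $M\to\Tot_n\Omega^\bullet(M,C,C)$. It is a bounded below comodule. By (T2), the transition maps of $\{T_n\}$ are null on underlying modules. So $\colim_n[T_n,X]=0$ for every cofree $X$, and hence for every nilpotent $X$.

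Let $W$ be a module with finitely many nonzero homotopy groups. By Step 3 and exactness, $F^{-1}(W\otimes D)$ is nilpotent. Therefore
\[
\colim_n[G(T_n),W]\cong\colim_n[T_n,F^{-1}(W\otimes D)]=0.
\]
Apply this to the truncation $G(T_n)\to\tau_{\leq i}G(T_n)$. It becomes null on some $G(T_m)$, so the tower $\{\pi_iG(T_n)\}$ is pro-zero for each $i$. Hence $\lim_nG(T_n)=0$. Since $G$ commutes with $\Tot_n$, this says that $G(M)\simeq\Tot G(\Omega^\bullet(M,C,C))$, as required.

The same argument applies to $F^{-1}$, and Theorem \ref{thm: Morita general} gives the last assertion.
\end{proof}

\subsection{A counterexample}
Finally, we show that the hypotheses of Theorem \ref{intro: Morita} are needed for both coalgebras. The equivalence below is the familiar Koszul duality for the dual numbers.

\begin{thm}\label{thm: counterexample}
Let $k$ be a field and let $A=k[t]/(t^2)$. Let $C=A^*$ be the dual coalgebra, concentrated in degree zero. Let $D$ be the dg-coalgebra with zero differential, a basis element $e_n$ in each degree $n\geq0$, and
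\[
\Delta e_n=\sum_{i+j=n}e_i\otimes e_j.
\]
Then $D$ is connected and admissible, and $C$ and $D$ are Morita--Takeuchi equivalent over the connective base of $k$. However,
\[
\pi_1\coHH(C)=0\qquad\text{and}\qquad\pi_1\coHH(D)\neq0.
\]
\end{thm}

\begin{proof}
Since $C$ is dualizable, connective $C$-comodules are the same as connective $A$-modules, compatibly with the action of $\cn_k$.

For $D$, there is an exact sequence of left comodules
\[
0\longrightarrow k\longrightarrow D\longrightarrow D\otimes\Sigma k\longrightarrow0,
\]
in which $e_n$ maps to $e_{n-1}\otimes\sigma$ for $n\geq1$, where $\sigma$ generates $\Sigma k$. So $Z(M)=M\cts_Dk$ is the fiber of a natural map $M\to\Sigma M$ of underlying modules, and $Z$ preserves colimits. By Section \ref{sec: connected}, the restriction of $Z$ to connective comodules is conservative and takes connective values.

This restriction is right adjoint to the functor giving a connective module the trivial coaction. The map $W\otimes Z(M)\to Z(W\otimes M)$ is an equivalence for $W=k$, and hence for all connective $W$. A colimit-preserving, conservative right adjoint with this projection formula identifies its source, linearly, with modules over the endomorphism algebra of the image of the unit \cite[4.8.5.8]{HA}. Thus connective $D$-comodules are linearly equivalent to connective modules over $\map_D(k,k)=Z(k)$.

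Now $Z(k)=\fib(k\to\Sigma k)$ is discrete of dimension $2$, so $I(D)$ has dimension $1$. For $a\in I(D)$, the map $1-a$ is an equivalence on underlying modules, and so is invertible. Hence $I(D)$ is the Jacobson radical, $I(D)^2=0$, and $Z(k)\cong A$ as a $k$-algebra. This gives the Morita--Takeuchi equivalence. It also shows that $D$ is admissible, by Theorem \ref{thm: connected}.

The cyclic cobar construction of $C$ is levelwise discrete, so $\coHH(C)$ is coconnective. On the other hand, $\Delta e_1=e_0\otimes e_1+e_1\otimes e_0$ is symmetric. So $e_1$, placed in cosimplicial degree zero, is a cycle in the product total complex computing $\coHH(D)$. The projection $\coHH(D)\to D$ sends its class to $e_1\neq0$ in $\pi_1D$.
\end{proof}

\end{document}
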